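# A tractable Holant problem that is inherently sequential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parallel and space complexity of the polynomial-time cases of Boolean Holant. The recent dichotomy for complex-valued Holant contains a family, arising from counting Eulerian orientations (#EO), whose algorithm solves linear programs. We show that this family cannot be parallelized unless every problem in P is solvable in polylogarithmic space. Specifically, we construct one 0-1 valued signature $f$ such that #EO($f$) is computable in polynomial time, while deciding whether its value is nonzero is P-hard under $O(\log^2 n)$-space reductions. Hence the Holant dichotomy cannot be sharpened to an NC versus #P-hard dichotomy unless P ⊆ polyL. In contrast, we prove such a sharpening for 0-1 valued pure signatures. Our reduction has quasi-polynomial size, and hardness under logspace reductions remains open.

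## 1 Introduction

A dichotomy theorem divides a framework of counting problems into polynomial-time cases and #P-hard cases. Once the boundary is known, it is natural to ask how easy the easy cases are. This article addresses that question for Holant and for its subframework #EO.

We first fix the two frameworks. A *signature* of arity $r$ is a function $\{0,1\}^r\to\mathbb C$ with algebraic values. A *signature grid* $\Omega$ over a finite set $\mathcal F$ of signatures is a multigraph in which each vertex $v$ carries a signature $f_v\in\mathcal F$ of arity $\deg v$ and an ordering of its incident edge ends.

**Definition 1 (Holant).** The problem Holant($\mathcal F$) takes a signature grid over $\mathcal F$. It outputs the sum, over all assignments of one bit to each edge, of the product of the values of the signatures $f_v$.

**Definition 2 (#EO [5]).** An *EO signature* is a signature that vanishes on every string with unequal numbers of 0's and 1's. For a set $\mathcal F$ of EO signatures, #EO($\mathcal F$) takes a signature grid $\Omega$ and outputs
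$$Z(\Omega)=\sum_{x}\prod_v f_v(x_v).$$
Here $x$ assigns opposite bits to the two ends of each edge, and $x_v$ is the string seen at $v$.

Dichotomies for Holant were proved for symmetric signatures [7], nonnegative signatures [15] and real signatures [21]. Liu, Meng and Wang [16] recently completed the classification for complex signatures. The framework #EO, which generalizes the six-vertex model [6], is an essential part of that classification. Tractable families for #EO were found by Shao and Tang [22] and by Meng, Wang and Xia [18]. An $\mathrm{FP}^{\mathrm{NP}}$ versus #P-hard dichotomy followed [19], and Guan, Shao and Shi [12] removed the NP oracle by linear programming.

### 1.1 Parallel complexity of the tractable cases

The classical counting algorithms in this area rest on graph connectivity and linear algebra. Valiant's holographic algorithms with matchgates [23] run in $\mathrm{NC}^2$ [4]. The only tractable unweighted Boolean counting CSPs count solutions of linear systems over $\mathbb F_2$ [8], and this is also in $\mathrm{NC}^2$ [20].

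Decision problems behave differently. The refinement of Schaefer's theorem in [1] contains a P-complete case, Horn satisfiability. This case disappears in counting, because counting solutions of Horn formulas is #P-hard [8].

The algorithm of [12] does not fit the classical pattern, since linear programming is P-complete in general [9]. Its programs are very special, however. Their coefficients are small, and the surviving solutions form an affine space over $\mathbb F_2$. This leaves the following question.

> Is every polynomial-time Boolean Holant problem in NC, or at least solvable in polylogarithmic space?

To our knowledge, no tractable Boolean Holant problem has previously been shown to be harder than connectivity or linear algebra.

### 1.2 Our results

Our main result answers the question negatively, unless all of P is solvable in polylogarithmic space. Its detailed version is Theorem 9.

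**Theorem 3.** There is a 0-1 valued EO signature $f$ such that #EO($f$) is computable in polynomial time, while deciding whether $Z(\Omega)\ne0$ is P-hard under $O(\log^2 n)$-space reductions.

The same lower bound applies to any multiplicative approximation of $Z(\Omega)$. It also transfers to ordinary Holant.

**Corollary 4.** There is a signature $\hat f$ with Holant($\hat f$) ∈ FP whose zero test has the following properties.

a. It belongs to polyL if and only if P ⊆ polyL. In particular, Holant($\hat f$) is not in NC unless P ⊆ polyL.

b. If the circuit value problem is not in DSPACE($n^\delta$) for some $\delta>0$, then for some $c>0$ the zero test is not in DSPACE($2^{c\sqrt{\log N}}$), where $N$ is the size of the grid.

Our reduction produces grids of size $n^{O(\log n)}$. We therefore do not obtain P-completeness under logspace reductions, and our hypothesis is P ⊄ polyL rather than NC ≠ P.

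The second result concerns the pure signatures of [18], whose definition is recalled in Section 2.1. The algorithm given there is sequential. For 0-1 values we show that it can be replaced by a parallel one.

**Theorem 5.** Let $\mathcal F$ be a finite set of 0-1 valued pure-up EO signatures. Then #EO($\mathcal F$) is either computable in $\mathrm{NC}^2$ or #P-hard.

### 1.3 Our methods

We view an EO signature as a gate that passes on as many tokens as it receives. Our gates are tractable because the XOR of any three distinct support strings has more 1's than 0's. The same inequality forces the solutions of a closed network to be almost unique. Its use for tractability is due to [19, 12].

The difficulty is to close the network. Each nonlinear gate emits tokens whose positions depend on the computation, and the reduction must connect all of them without knowing that computation. We do this by repeatedly hashing the computation to a short value.

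Multilinear extensions and the replacement of one coordinate at a time by a random field element come from interactive proofs [17, 10]. Kalai, Raz and Regev [13] used related proof systems to obtain polylogarithmic-space reductions to approximate linear programming. The new ingredient here is Lemma 15. It shows that a fixed finite set of tractable gates can carry out hashing with inverse-polynomial loss. The two gates responsible are built from the lines of a finite affine plane.

### 1.4 Organization

Section 2 contains preliminaries. Section 3 defines the signature and states the detailed theorem. Section 4 proves tractability, Section 5 proves the hashing lemma, and Section 6 proves hardness. Section 7 treats pure signatures, and Section 8 concludes.

## 2 Preliminaries

### 2.1 Definitions and notations

We write $\operatorname{supp}(f)$ for the set of strings on which $f$ is nonzero. A string is *balanced*, *heavy* or *light* if it has, respectively, as many 1's as 0's, more 1's than 0's, or fewer 1's than 0's.

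Following [12], an EO signature $f$ belongs to $\mathsf{Pol}^\uparrow$ if the XOR of any three support strings is either in $\operatorname{supp}(f)$ or heavy. The class $\mathsf{Pol}^\downarrow$ is defined with "light" in place of "heavy". Following [18], $f$ is *pure-up* if the affine span of $\operatorname{supp}(f)$ over $\mathbb F_2$ contains no light string.

The symbol $\mathbb E$ denotes an exact uniform average over a finite set. All our reductions are deterministic.

### 2.2 Space and circuit value

We write $\mathrm{polyL}=\bigcup_c\mathrm{DSPACE}(\log^c n)$. The class NC is logspace uniform, so NC ⊆ polyL [3].

An instance of the *circuit value problem* defines bits $s_0=0$ and
$$s_t=\varphi_t(s_{i_t},s_{j_t})\qquad(1\le t\le n),$$
where $i_t,j_t<t$ and each $\varphi_t$ is a binary Boolean function, possibly constant. Deciding whether $s_n=1$ is P-complete under logspace reductions [14].

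### 2.3 A known hardness result for #EO

We need one part of the #EO dichotomy, and only in Section 7.

**Theorem 6 ([19]).** If a finite set $\mathcal F$ of EO signatures is contained in neither $\mathsf{Pol}^\uparrow$ nor $\mathsf{Pol}^\downarrow$, then #EO($\mathcal F$) is #P-hard.

## 3 New notations and our results

### 3.1 Gates

**Definition 7.** A *gate* has equally many input ports and output ports, and a finite set of *states*. Each state *lights* a set of ports containing equally many inputs and outputs. Different states light different sets.

The signature of the gate is 0-1 valued and has one support string for each state. An output bit is 1 exactly when the port is lit. An input bit is 0 exactly when the port is lit.

This is an EO signature. A *network* is a signature grid of gates in which every edge joins an output to an input. The two bits on such an edge differ exactly when its ports are both lit or both unlit. Thus $Z$ counts the *solutions* of the network, meaning the choices of states that agree on every edge.

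Fix the prime $q=2^{17}-1$ and the field $K=\mathbb F_q$. The affine plane $K^2$ has $q+1$ lines through each point.

Four of our gates are described by an alphabet $R$ and a *tag* $A\subseteq R$ on each port. Their states are the letters of $R$ and an idle state $*$. A letter lights the ports whose tags contain it, and $*$ lights nothing.

**Definition 8.** The four tagged gates are the following. In each row, we add ports tagged $\emptyset$ to the side with fewer ports until the two sides are equal.

| Gate | $R$ | Input tags | Output tags |
|---|---|---|---|
| wire | $\{0\}$ | $\{0\}$ | $\{0\}$ |
| fork | $\{0,1\}$ | $\{0,1\}$ | $\{0\}$, $\{1\}$ |
| $g_+$ | $K^2$ | each line twice | $K^2$ once, each point $2q+1$ times |
| $g_-$ | $K^2$ | $K^2$ four times, each point $q-3$ times | each line once |

The fifth gate is the *pin*. It has one input, one output, and a single state that lights both. Let $\mathcal G$ be the set of these five signatures, and let $f$ be their tensor product.

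The fork is one of the tractable quaternary signatures of the six-vertex model [6].

For $A\subseteq R$, define the formal sum
$$\sigma(A)=\sum_{a\in A}[\{a\}]-[A].$$
Ignoring empty tags, the sum of the output tags minus the sum of the input tags equals
$$\sigma(\{0,1\}),\qquad 2\sum_\lambda\sigma(\lambda)-\sigma(K^2),\qquad 4\sigma(K^2)-\sum_\lambda\sigma(\lambda)\tag{1}$$
for the fork, $g_+$ and $g_-$, respectively. Here $\lambda$ ranges over the lines of $K^2$.

Every letter has net multiplicity zero in each $\sigma(A)$. Hence every state lights equally many inputs and outputs, as Definition 7 requires. Different states light different sets because every singleton occurs as a tag.

### 3.2 The main theorem

**Theorem 9.** The problem #EO($f$) is computable in polynomial time. Moreover, there is an algorithm using $O(\log^2 n)$ work space that maps each circuit value instance of size $n$ to a signature grid $\Omega$ over $\{f\}$, of size $n^{O(\log n)}$, such that
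$$Z(\Omega)\neq0\iff s_n=1.$$

#### 3.2.1 Insights from the gates

A fork refines information: it turns a token meaning "the value lies in $A\cup B$" into a token meaning "it lies in $A$" or "it lies in $B$". Hashing needs the reverse operation, but a reversed fork does not belong to $\mathsf{Pol}^\uparrow$.

The gate $g_-$ provides a substitute. It receives $q-3$ copies of the identity of a point and sends its projections in all $q+1$ directions. Only four additional tokens are needed, so the relative loss is small when $q$ is large. The gate $g_+$ lets us pass from uniformly random linear projections to the structured projections required by multilinear extensions.

#### 3.2.2 Proof outline of hardness result

We label ports by statements about the circuit's computation, so that the true values of the labels form a state at every gate. We choose the multiplicities of the gates so that every label occurs equally often on inputs and outputs. Joining equal labels then gives a network with a solution that describes the computation.

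One fork in this network has the circuit's output as its state. We attach a pin to its output tagged $\{1\}$. If the circuit outputs 1, the intended solution survives. If it outputs 0, Lemma 11 excludes every solution.

## 4 The gates and their tractability

### 4.1 Characterizations of the gates

For three states $a,b,c$ of a gate, consider the ports lit by an odd number of them. Let $\operatorname{ex}(a,b,c)$ be the number of outputs among these ports minus the number of inputs. If the gate has arity $2h$, then the XOR of the three corresponding strings has exactly $h+\operatorname{ex}(a,b,c)$ ones.

**Lemma 10.** For every gate in $\mathcal G$, we have $\operatorname{ex}(a,b,c)=0$ if two of the states coincide, and $\operatorname{ex}(a,b,c)>0$ otherwise. In particular, $\mathcal G\subseteq\mathsf{Pol}^\uparrow$.

*Proof.* If two states coincide, the ports in question are those lit by the remaining state, so the value is zero.

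Suppose the states are distinct. Then the gate is the fork, $g_+$ or $g_-$. Let $\tau$ be the set of letters among $a,b,c$, so $|\tau|\in\{2,3\}$. A term $\sigma(A)$ in (1) contributes
$$|A\cap\tau|-(|A\cap\tau|\bmod 2).$$
This equals 2 if $|A\cap\tau|\ge2$ and equals 0 otherwise.

The fork therefore has value 2. In the plane, the number $\nu$ of lines containing at least two points of $\tau$ is 1 or 3. The values for $g_+$ and $g_-$ are $4\nu-2$ and $8-2\nu$, and both are positive. ∎

The next lemma applies the three-solution counting argument of [19] with the all-idle solution as the third solution.

**Lemma 11.** Let $a$ and $b$ be solutions of a network of tagged gates. There is no vertex $v$ at which $a_v$ and $b_v$ are two different letters.

*Proof.* The quantity $\operatorname{ex}(a_v,b_v,*)$ counts the ports of $v$ lit in exactly one of the two solutions, with sign $+$ for outputs and $-$ for inputs. The contributions of the two ends of each edge cancel, so
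$$\sum_v\operatorname{ex}(a_v,b_v,*)=0.$$
By Lemma 10 every term is nonnegative, and a term is positive whenever $a_v$ and $b_v$ are different letters. ∎

### 4.2 Proof of tractability

This is a special case of the algorithm of Guan, Shao and Shi [12]. We include their argument in the short form that suffices here.

*Proof of tractability.* Splitting each vertex into its five tensor factors gives a grid over $\mathcal G$ with the same value.

Consider the following linear program. Each vertex $v$ has a probability distribution $p_v$ on its support strings. For a port $e$ of $v$, put $\mu_e=\sum_x p_v(x)(2x_e-1)$. Require $\mu_e+\mu_{e'}=0$ whenever $e,e'$ are the ends of an edge.

Every feasible point satisfies $\sum_e\mu_e^3=0$. At a single vertex,
$$\sum_{e\text{ at }v}\mu_e^3=2\sum_{a,b,c}p_v(a)\,p_v(b)\,p_v(c)\operatorname{ex}(a,b,c),$$
where strings are identified with states. By Lemma 10, every $p_v$ is therefore supported on at most two strings.

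If the program is infeasible, output zero. Otherwise, test for each pair $(v,x)$ whether some feasible point has $p_v(x)>0$, and retain $x$ exactly in that case. An average of feasible points is feasible, so each vertex retains at most two strings. Every assignment contributing to $Z$ uses only retained strings.

Encode the choice at each vertex with two retained strings by one bit. Each port is then an affine function of at most one bit. Thus $Z$ is the number of solutions of a linear system over $\mathbb F_2$. ∎

## 5 Hashing with a fixed set of gates

### 5.1 Registers and placements

A *register* $X$ has a finite ordered domain $D_X$ and a true value $X^*\in D_X$. The reduction will know the domains but not the true values.

A *statement* is a symbol $[X\in A]$ with $A\subseteq D_X$. We identify all statements with $A=D_X$ with one symbol $\top$, and all statements with $A=\emptyset$ with one symbol $\bot$. We work in the rational vector space whose basis consists of the statements other than $\bot$, and we set $\bot=0$.

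**Definition 12.** A *placement* is a tagged gate whose ports are labeled by statements in one of two ways.

a. Choose a register $X$ and disjoint sets $A_a\subseteq D_X$, one for each letter $a$, called the *parts*. A port tagged $B$ receives the label $[X\in\bigcup_{a\in B}A_a]$.

b. Choose registers $X,Y$ and a map $\phi:D_X\to D_Y$ with $Y^*=\phi(X^*)$. For some $y\in D_Y$, label the two ports of a wire by $[Y=y]$ and $[X\in\phi^{-1}(y)]$, in either order.

The *boundary* $\partial\kappa$ of a placement $\kappa$ is the sum of its output labels minus the sum of its input labels. We write $\xi\preceq\zeta$ if $\zeta-\xi$ is a nonnegative rational combination of boundaries.

Every placement has a *true state*, which lights exactly the ports whose labels are true. In case a, it is the letter $a$ with $X^*\in A_a$, or $*$ if no such letter exists. In case b, the two labels have the same truth value.

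For disjoint nonempty sets $A_1,\dots,A_k\subseteq D_X$, the difference
$$\sum_{i=1}^k[X\in A_i]-\Big[X\in\bigcup_{i=1}^kA_i\Big]\tag{2}$$
is the sum of the boundaries of the forks with parts $(A_1\cup\dots\cup A_{i-1},\,A_i)$, for $2\le i\le k$. We always use this expansion, ordering the sets by their least elements.

Define
$$H(X)=\sum_{x\in D_X}[X=x]-\top.$$
By (2), $0\preceq H(X)$. If $D_X$ has one element, then $H(X)=0$.

**Lemma 13.** If $Y^*=\phi(X^*)$, then $H(Y)\preceq H(X)$.

*Proof.* We have
$$H(X)-H(Y)=\sum_y\Big(\sum_{x\in\phi^{-1}(y)}[X=x]-[X\in\phi^{-1}(y)]\Big)+\sum_y\big([X\in\phi^{-1}(y)]-[Y=y]\big).$$
Each term of the first sum is zero or has the form (2). Each term of the second is the boundary of a wire. ∎

### 5.2 Averaging over flags

Let $W$ be a register whose domain is a finite $K$-vector space $E$. For a subspace $U\subseteq E$, put
$$S(U)=\sum_{z\in E}[W=z]-\sum_{C\in E/U}[W\in C].$$
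Then $S(0)=0$ and $S(E)=H(W)$. If $U\subseteq U'$, applying (2) inside each coset of $U'$ writes $S(U')-S(U)$ as a sum of fork boundaries.

Let $V\subseteq E$ have dimension $d\ge1$. For an ordered basis $v_1,\dots,v_d$ of $V$, let $U_j=\operatorname{span}(v_1,\dots,v_j)$. Averaging over all ordered bases, define
$$I_j(V)=\mathbb E\,\big(S(U_{j+1})-S(U_j)\big)\qquad(0\le j<d).$$
Thus $0\preceq I_j(V)$ and $\sum_jI_j(V)=S(V)$. Also, $I_0(V)$ is the average of $S(U)$ over the one-dimensional subspaces $U\subseteq V$.

Set
$$\beta=2q+1,\qquad\gamma=\frac{q-3}{4}=2^{15}-1.$$

**Lemma 14.** We have $\gamma^{d-1}I_0(V)\preceq S(V)\preceq\beta^dI_0(V)$.

*Proof.* Write $I_j=I_j(V)$. Fix $0\le j\le d-2$ and an ordered basis of $V$. For each coset of $U_{j+2}$ in $E$, with least element $z$, consider the parts
$$A_{(x,y)}=z+xv_{j+1}+yv_{j+2}+U_j\qquad\big((x,y)\in K^2\big).$$
Place $g_+$ or $g_-$ on these parts.

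After summing over the cosets, the term $\sigma(K^2)$ in (1) becomes $S(U_{j+2})-S(U_j)$. The unions of parts along lines are the cosets of the $q+1$ subspaces $U'$ strictly between $U_j$ and $U_{j+2}$. Hence $\sum_\lambda\sigma(\lambda)$ becomes
$$\sum_{U'}\big(S(U')-S(U_j)\big).$$

Given $U_j$ and $U_{j+2}$, the subspace $U_{j+1}$ is uniform among these $q+1$ subspaces. Averaging over bases, the total boundaries of the placements of $g_+$ and of $g_-$ are therefore
$$\Gamma_j^+=2(q+1)I_j-(I_j+I_{j+1})=\beta I_j-I_{j+1},$$
$$\Gamma_j^-=4(I_j+I_{j+1})-(q+1)I_j=4(I_{j+1}-\gamma I_j).$$

Telescoping gives
$$\beta^dI_0-S(V)=\Big(\beta^d-\sum_{j<d}\beta^j\Big)I_0+\sum_{0\le i<j<d}\beta^{j-1-i}\,\Gamma_i^+,\tag{3}$$
$$S(V)-\gamma^{d-1}I_0=\sum_{j<d-1}I_j+\frac14\sum_{i<d-1}\gamma^{d-2-i}\,\Gamma_i^-.\tag{4}$$
All coefficients on the right are nonnegative. ∎

### 5.3 The hashing lemma

Let $F$ be an extension of $K$ of degree $\ell$, and put $Q=|F|=q^\ell$. Let $W$ have domain $E=F^3\times F^3$. For $\alpha\in F$, define
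$$\pi_\alpha(y,y')=y+\alpha y',$$
and let $Y_\alpha$ be a register with domain $F^3$ and true value $\pi_\alpha(W^*)$.

Lemma 13 gives $H(Y_\alpha)\preceq H(W)$. The next lemma almost reverses this inequality on average.

**Lemma 15.** For every integer $w$ with $1\le w+1\le2^{\ell-16}$,
$$w\,H(W)\preceq(w+1)\,\mathbb E_\alpha H(Y_\alpha).$$
The difference of the two sides is given by an explicit list of $2^{O(\ell^2)}$ placements. Their coefficients are at most $2^{O(\ell)}$ and have the common denominator
$$D_0=4Q\gamma^{6\ell-1}\,|\mathrm{GL}_{3\ell}(K)|\,|\mathrm{GL}_{6\ell}(K)|.$$

*Proof.* Put $e=3\ell$, so that $\dim_KE=2e$. The kernels
$$L_\alpha=\{(-\alpha y',y'):y'\in F^3\}$$
have dimension $e$, and any two of them intersect only in zero.

Each $L_\alpha$ has $n_e=(q^e-1)/(q-1)$ one-dimensional subspaces, and $E$ has $(q^e+1)n_e$. Let $\mathcal U$ be the set of one-dimensional subspaces of $E$ contained in no $L_\alpha$. Then
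$$(q^e+1)I_0(E)=\sum_\alpha I_0(L_\alpha)+\frac1{n_e}\sum_{U\in\mathcal U}S(U).$$

Define
$$\eta=\frac{\beta^e(q^e+1)}{Q\,\gamma^{2e-1}}.$$
The preceding identity gives
$$\begin{aligned}\eta S(E)-\mathbb E_\alpha S(L_\alpha)={}&\eta\big(S(E)-\gamma^{2e-1}I_0(E)\big)+\frac{\beta^e}{Qn_e}\sum_{U\in\mathcal U}S(U)\\&+\mathbb E_\alpha\big(\beta^eI_0(L_\alpha)-S(L_\alpha)\big).\end{aligned}\tag{5}$$
By (4), (2) and (3), respectively, the three terms on the right are nonnegative combinations of boundaries.

We have $\beta q/\gamma^2<33$ and $33^3<q/2$. Consequently,
$$\eta\le2\gamma\left(\frac{(\beta q/\gamma^2)^3}{q}\right)^{\ell}<2^{16-\ell},$$
so $(w+1)\eta\le1$.

The fibers of $\pi_\alpha$ are the cosets of $L_\alpha$. Hence $H(Y_\alpha)=S(E)-S(L_\alpha)+\Lambda_\alpha$, where
$$\Lambda_\alpha=\sum_{y\in F^3}\big([Y_\alpha=y]-[W\in\pi_\alpha^{-1}(y)]\big)$$
is a sum of wire boundaries. Since $H(W)=S(E)$, we obtain
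$$\begin{aligned}(w+1)\mathbb E_\alpha H(Y_\alpha)-wH(W)={}&\big(1-(w+1)\eta\big)S(E)\\&+(w+1)\big(\eta S(E)-\mathbb E_\alpha S(L_\alpha)\big)\\&+(w+1)\mathbb E_\alpha\Lambda_\alpha.\end{aligned}\tag{6}$$
This proves the inequality.

To obtain the list, substitute (5), (4), (3) and (2) into (6). An entry is specified by a constant number of the following items: ordered bases, elements of $E$ or $F$, and integers at most $2e$. It therefore has an $O(\ell^2)$-bit description.

The displayed coefficients are at most $2^{O(\ell)}$. Their denominators come from $\eta$, the factor $1/4$, the factor $1/(Qn_e)$, and the averages over $\alpha$ and over ordered bases. Since $n_e$ divides $|\mathrm{GL}_e(K)|$, the denominator of each entry divides $D_0$. ∎

## 6 Hardness of the circuit value simulation

Fix a circuit value instance as in Section 2.2. Put
$$m=\lceil\log_2(n+1)\rceil,\qquad\ell=16+\lceil\log_2(nm+1)\rceil.$$
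Let $F$ and $Q$ be as in Section 5.3, with $0$ and $1$ as the first two elements of $F$. Identify the integers $0,\dots,2^m-1$ with their binary strings in $F^m$.

### 6.1 Encoding the computation

For $t\in\{0,1\}^m$, define
$$\chi_t(r)=\prod_{k=1}^m\big(t_kr_k+(1-t_k)(1-r_k)\big).$$
For $0\le t\le n$, let
$$p_t=\sum_{t'\le t}s_{t'}\chi_{t'}.$$
This polynomial is multilinear. We have $p_0=0$, and $p_t(t')=s_{t'}$ for $t'\le t$.

For $\rho\in F^k$ and $r\in F^m$, let $\rho\circ r$ be the point obtained by replacing the first $k$ coordinates of $r$ by $\rho$. We write $\rho\alpha$ for $\rho$ followed by $\alpha$, and $\varepsilon$ for the empty sequence.

We use the following registers, where $r$ ranges over $F^m$.

- The register $O$ has a one-element domain.
- For $0\le t\le n$, the register $X_{t,r}$ has domain $F$ and true value $p_t(r)$.
- For $1\le t\le n$ and $\rho\in F^k$ with $0\le k\le m$, the register $Y_{t,r,\rho}$ has domain $F^3$ and true value
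$$\big(p_{t-1}(\rho\circ r),\ p_{t-1}(\rho\circ i_t),\ p_{t-1}(\rho\circ j_t)\big).$$
- For $1\le t\le n$ and $\rho\in F^k$ with $0\le k<m$, the register $W_{t,r,\rho}$ has domain $F^3\times F^3$. Its true value is the pair $(y,y')$ satisfying
$$Y^*_{t,r,\rho\alpha}=y+\alpha y'\quad\text{for all }\alpha\in F.$$
This pair exists by multilinearity.

The true values satisfy four further relations. In each case the map can be computed without evaluating the circuit.

1. $X^*_{t,r}$ is obtained from $Y^*_{t,r,\varepsilon}$ by
$$(y_1,y_2,y_3)\mapsto y_1+\chi_t(r)\,\varphi_t(y_2,y_3),$$
where $\varphi_t$ is extended by zero outside $\{0,1\}^2$.
2. For $\rho\in F^k$ with $k<m$, the value $Y^*_{t,r,\rho}$ is obtained from $W^*_{t,r,\rho}$ by
$$(y,y')\mapsto\big(y_1+r_{k+1}y'_1,\ \ y_2+(i_t)_{k+1}y'_2,\ \ y_3+(j_t)_{k+1}y'_3\big).$$
3. For $\rho\in F^m$, the value $Y^*_{t,r,\rho}$ is obtained from $X^*_{t-1,\rho}$ by $x\mapsto(x,x,x)$.
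4. $X^*_{0,r}$ is obtained from $O^*$ by the constant map with value 0.

**Lemma 16.** In $O(\log^2n)$ space one can enumerate a list of placements $\kappa$ with positive integer multiplicities $c_\kappa$ such that:

a. $\sum_\kappa c_\kappa\,\partial\kappa=0$ and $\sum_\kappa c_\kappa\le n^{O(\log n)}$;

b. the list contains a designated fork $\kappa_0$ whose true state is the letter $s_n$.

Within the same space, one can decide whether two given ports in the list have the same label.

*Proof.* Define
$$\Psi_t=\mathbb E_r\,H(X_{t,r}),\qquad\Psi_{t,k}=\mathbb E_{r}\,\mathbb E_{\rho\in F^k}H(Y_{t,r,\rho}),\qquad w_t=1+(n-t)m.$$

Let $1\le t\le n$ and $0\le k<m$, and put $w=w_t+k$. Then $w+1\le nm+1\le2^{\ell-16}$. Relation 2 with Lemma 13, followed by Lemma 15, gives
$$w\,\Psi_{t,k}\preceq w\,\mathbb E_r\mathbb E_{\rho\in F^k}H(W_{t,r,\rho})\preceq(w+1)\,\Psi_{t,k+1}.$$
Relations 1 and 3, again with Lemma 13, give $\Psi_t\preceq\Psi_{t,0}$ and $\Psi_{t,m}\preceq\Psi_{t-1}$. Since $w_t+m=w_{t-1}$, it follows that
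$$w_t\Psi_t\preceq w_{t-1}\Psi_{t-1}.$$
Relation 4 gives $\Psi_0\preceq H(O)=0$. We have thus obtained a closed chain
$$0\preceq\Psi_n\preceq w_{n-1}\Psi_{n-1}\preceq\dots\preceq w_0\Psi_0\preceq0.\tag{7}$$

Expand each step of (7) into boundaries by the formulas of Section 5, and concatenate the resulting lists. The weighted sum of all the boundaries is zero. Every coefficient has denominator dividing
$$D=Q^{2m}D_0=2^{O(\log^2n)}.$$
Multiply the coefficients by $D$ and omit the entries with coefficient zero. Both the number of entries and their multiplicities are at most $2^{O(\log^2n)}$. This proves a.

The first step of (7) contains $H(X_{n,n})$ with positive coefficient, where the second index is the binary string of $n$. The first fork in its expansion (2) has parts $\{0\}$ and $\{1\}$. Since $X_{n,n}^*=p_n(n)=s_n$, we may take this fork as $\kappa_0$. This proves b.

It remains to check the space bound. An irreducible polynomial defining $F$ can be found by exhaustive search in $O(\ell)$ space. An entry of the list is specified by $t,k,r,\rho$ and its description within Lemma 13, Lemma 15 or formula (2). This takes $O(m\ell+\ell^2)=O(\log^2n)$ bits. Its multiplicity is computed from the displayed formulas by arithmetic on integers of that length.

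Every register has at most $Q^6=n^{O(1)}$ values. A set occurring in a label is a fiber of one of the displayed maps, a coset, or a union arising in (2). Membership in such a set can be tested in $O(\log^2n)$ space by enumeration, field arithmetic, and linear algebra on matrices of order $O(\ell)$. Two labels can therefore be compared by enumerating the relevant domains. ∎

### 6.2 Proof of hardness

*Proof of hardness.* Take $c_\kappa$ copies of each placement in Lemma 16. By part a, every statement other than $\bot$ labels equally many outputs and inputs. Every gate has equally many outputs and inputs, so the same holds for $\bot$.

For each label, join its $k$-th output to its $k$-th input, for all $k$. Call the resulting network $\Omega_0$. There are $2^{O(\log^2n)}$ ports, so these edges can be produced with $O(\log^2n)$-bit counters and the label test of Lemma 16.

Assigning its true state to every vertex gives a solution of $\Omega_0$, because the two ends of each edge have the same label. We call it the true solution.

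Choose one copy $v_0$ of $\kappa_0$. Subdivide the edge leaving its output tagged $\{1\}$ by a pin, and call the new network $\Omega_1$. The solutions of $\Omega_1$ correspond exactly to the solutions of $\Omega_0$ in which $v_0$ has state 1.

If $s_n=1$, the true solution is such a solution. If $s_n=0$, the true solution gives $v_0$ the letter 0. By Lemma 11, no solution of $\Omega_0$ then gives it the letter 1. Hence
$$Z(\Omega_1)\ne0\iff s_n=1.$$

Finally, we pass from $\mathcal G$ to $f$. For each gate in $\mathcal G$, fix one support string and pair its 0's with its 1's. Closing the gate by self-loops along these pairs gives a one-vertex grid with positive value.

Replace each vertex of $\Omega_1$ by a vertex carrying $f$. Use the appropriate tensor factor for the original edges, and close the other four factors as just described. This multiplies the value by a positive integer and the size by a constant. The resulting grid $\Omega$ proves Theorem 9, and hence Theorem 3. ∎

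*Proof of Corollary 4.* Let
$$T=\frac1{\sqrt2}\begin{pmatrix}1&1\\ \mathfrak i&-\mathfrak i\end{pmatrix},\qquad\hat f=T^{\otimes\operatorname{arity}(f)}f.$$
The matrix $T^{\mathsf T}T$ is the matrix of binary disequality. Summing over the bit on each edge shows that Holant($\hat f$) and #EO($f$) have the same value on corresponding grids. This is the usual holographic transformation [23, 5]. In particular, the zero test is in P.

Suppose it is solvable in space $B(N)$, where $B$ is nondecreasing and $B(N)\ge\log N$. Run this algorithm on the grid of Theorem 9, recomputing each input bit when it is needed. For a constant $C$, this solves circuit value in space
$$O\big(B(2^{C\log^2n})+\log^2n\big).$$
If $B$ is polylogarithmic, then P ⊆ polyL. The converse holds because the zero test is in P, which proves a. If $B(N)=2^{c\sqrt{\log N}}$, the bound is $O(n^{c\sqrt C})$. Choosing $c<\delta/\sqrt C$ proves b. ∎

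## 7 A parallel dichotomy for pure signatures

The proof uses the observation from [18] that enlarging a pure-up support to its affine span introduces only strings that are balanced or cannot occur in a closed instance.

*Proof of Theorem 5.* A pure-up signature in $\mathsf{Pol}^\downarrow$ has support closed under ternary XOR, so it also belongs to $\mathsf{Pol}^\uparrow$. By Theorem 6, the problem is therefore #P-hard unless $\mathcal F\subseteq\mathsf{Pol}^\uparrow$. Assume this inclusion. We may also assume that no signature in the instance is identically zero.

Form a linear system over $\mathbb F_2$ with one unknown for each edge end. Require the two ends of every edge to differ, and require the string at each vertex $v$ to lie in the affine span of $\operatorname{supp}(f_v)$. If this system is inconsistent, output zero.

In any solution, exactly half of all ends carry a 1, and no vertex sees a light string. Thus every vertex sees a balanced string. Let $M_v$ be the projection of the solution space onto the ends at $v$. It is an affine space of balanced strings, and it can be computed by a constant number of solvability tests.

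The XOR of three strings in $M_v\cap\operatorname{supp}(f_v)$ lies in $M_v$, so it is balanced. Since $f_v\in\mathsf{Pol}^\uparrow$, it also lies in $\operatorname{supp}(f_v)$. Hence $M_v\cap\operatorname{supp}(f_v)$ is affine or empty.

The assignments contributing to $Z$ are exactly the solutions of a second linear system, which restricts each vertex to this intersection. Solvability and rank over $\mathbb F_2$ are in $\mathrm{NC}^2$ [20], so both rounds can be carried out in $\mathrm{NC}^2$. ∎

## 8 Conclusion

We have shown that a single tractable Holant problem is P-hard under $O(\log^2n)$-space reductions. Unless P ⊆ polyL, the linear programming step of [12] cannot be replaced in general by any NC procedure, including a polylogarithmic number of rounds of Gaussian elimination. For 0-1 valued pure signatures, two such rounds suffice.

Several questions remain. The first is whether some tractable Holant problem is P-complete under logspace reductions. Our evaluation points and ordered bases each require $\Theta(\log^2n)$ bits, so this would need a different encoding. The second is to determine exactly which tractable signature sets are in NC. The arity of our signature is a constant below $2^{54}$, which we have not tried to optimize, and it would be interesting to find a small example.
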